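\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title[Separation in metric spaces]{A short proof of the equivalence of separation conditions for semiconformal iterated function systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Rajala and Vilppolainen: for a properly semiconformal iterated function system in a complete doubling metric space, the ball condition, the open set condition, the strong open set condition and the positivity of the Hausdorff measure at the zero of the pressure are equivalent. The argument needs no Euclidean embedding, auxiliary measure or density theorem. It also shows that positive measure implies the strong open set condition for every semiconformal system in a complete metric space.
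\end{abstract}

\maketitle

\section{Introduction}

The invariant set of an iterated function system is a union of small distorted copies of itself. The sizes of these copies predict a value $t$ for its dimension, the zero of the topological pressure. Whether the set has positive $t$-dimensional Hausdorff measure depends on how closely the copies crowd together. For similitudes of $\R^n$, the work of P.~A.~P.~Moran \cite{M} and J.~E.~Hutchinson \cite{H} shows that the \emph{open set condition} is sufficient. A.~Schief \cite{S94}, building on C.~Bandt and S.~Graf \cite{BG}, proved that positive measure in turn forces the \emph{strong open set condition}. A simplified account of his proof is in \cite[Section 9.6]{BP}.

This equivalence was extended to conformal maps by Y.~Peres, M.~Rams, K.~Simon and B.~Solomyak \cite{PRSS}, see also \cite{LRY,Y}, and to Euclidean Moran constructions by A.~K\"aenm\"aki and M.~Vilppolainen \cite{KV}. Bijective similitudes were treated in complete metric spaces in \cite{S96}, in doubling spaces in \cite{BR}, and recently in semimetric spaces in \cite{O}. T.~Rajala and M.~Vilppolainen \cite[Theorem 4.9]{RV} proved the equivalence, with the \emph{ball condition} as a fourth member, for \emph{properly semiconformal} systems in complete doubling metric spaces. Their result is Theorem \ref{thm:main} below.

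We know of no proof in this generality other than the original one. In one direction it uses a Frostman lemma, obtained from the Hahn--Banach and Riesz theorems. In the other it moves the construction into $\R^n$ by Assouad's embedding theorem \cite{A} and applies \cite[Theorem 3.9 and Corollary 4.8]{KV}, which rest on an ergodic Gibbs measure and a density theorem for Hausdorff measures. The shorter arguments available for similitudes depend on exact scaling.

The proof given here uses none of these tools. Its difficult direction consists of two steps. First, subadditivity of the Hausdorff content, applied once, bounds the number of copies of a given size that can lie close together (Lemma \ref{lem:count}). Second, we count the suffixes of a word whose copies come close to a different first-level piece. The first step bounds this count, and any word that maximizes it produces a feasible open ball (Proposition \ref{prop:orbit}). Neither step requires the space to be doubling or the system to be proper.

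Several of the ideas are inherited. Choosing a word with the most neighbours is Schief's device \cite{S94}. Our suffix count is a reduced form of the recursively defined families of neighbours of K.-S.~Lau, H.~Rao and Y.-L.~Ye \cite{LRY}; we retain only the positions at which a neighbour branches off. The use of Hausdorff content in this problem goes back to \cite{BG}, and comparisons of content and measure are developed in \cite{FF,AKT}. The weights of Lemma \ref{lem:weights} come from \cite[Section 2]{KV}, and Propositions \ref{prop:positive} and \ref{prop:proper} are condensed versions of the mass distribution and interior ball arguments in \cite{RV}. The simplification lies in the proof of Lemma \ref{lem:count} and its direct combination with the suffix count.

Section \ref{sec:prelim} contains the definitions and the one fact we need about the pressure. In Section \ref{sec:sep} we relate Hausdorff measure to the separation of the pieces. Open sets enter in Section \ref{sec:proper}, where the theorem is stated and proved.

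\section{Notation and preliminaries}\label{sec:prelim}

Throughout, $(M,d)$ is a complete metric space and $B(x,r)$ is an open ball. The space is \emph{doubling} if, for some fixed $n$, every ball can be covered by $n$ balls of half the radius. For $t>0$ we write $\HH^t$ for the Hausdorff measure and
\[
 \HH^t_\infty(A)=\inf\Big\{\sum_{k}\diam(A_k)^t : A\subset\bigcup_{k\in\N} A_k\Big\}
\]
for the \emph{Hausdorff content}. The content is subadditive and at most $\diam(A)^t$. It vanishes exactly when $\HH^t(A)$ does, since a cover with a small sum consists of small sets.

Fix a finite set $I$ with at least two elements. Let $I^*$ be the set of finite words over $I$, including the empty word $\varnothing$. The length of $u$ is $|u|$, and $u^-$ is $u$ without its last letter. We write $u\perp v$ if neither word is a prefix of the other. Equivalently, $u=ca$ and $v=cb$, where $a$ and $b$ are nonempty and have different first letters.

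An \emph{iterated function system (IFS)} is a family of injective contractions $\varphi_i\colon M\to M$, $i\in I$. Its \emph{invariant set} is the nonempty compact set $E$ with $E=\bigcup_i\varphi_i(E)$. For $u=i_1\cdots i_n$ put $\varphi_u=\varphi_{i_1}\circ\dots\circ\varphi_{i_n}$, with $\varphi_\varnothing$ the identity, and set
\[
 E_u=\varphi_u(E),\qquad r_u=\diam(E_u).
\]
The IFS is \emph{semiconformal} if $\diam(E)>0$ and there is $D\ge1$ such that each nonempty word $u$ has constants $0<\underline s_u\le\overline s_u<1$ with $\overline s_u\le D\underline s_u$ and
\[
 \underline s_u\,d(x,y)\le d(\varphi_u(x),\varphi_u(y))\le\overline s_u\,d(x,y)\qquad(x,y\in M).
\]

From now on the IFS is semiconformal. None of the conditions we study is affected by multiplying the metric by a constant, so we assume that $\diam(E)=1$. Then $\underline s_u\le r_u\le\overline s_u$, and hence
\begin{equation}\label{eq:dist}
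 D^{-1}r_u\,d(x,y)\le d(\varphi_u(x),\varphi_u(y))\le Dr_u\,d(x,y)
\end{equation}
for all $u\in I^*$ and $x,y\in M$. Applying this on $E_v$ gives
\begin{equation}\label{eq:mult}
 D^{-1}r_ur_v\le r_{uv}\le Dr_ur_v\qquad(u,v\in I^*).
\end{equation}
With $\kappa=D^{-1}\min_{i\in I}r_i$ and $\gamma=\max_{i\in I}\overline s_i<1$ we also have
\begin{equation}\label{eq:step}
 \kappa r_u\le r_{ui}\le r_u\quad(i\in I),\qquad \kappa^{|u|}\le r_u\le\gamma^{|u|}.
\end{equation}

For $0<r<1$ and $x\in E$ let
\begin{align*}
 Z(r)&=\{u\ne\varnothing: r_u\le r<r_{u^-}\},\\
 Z(x,r)&=\{u\in Z(r):E_u\cap B(x,r)\ne\emptyset\}.
\end{align*}
By \eqref{eq:step}, the set $Z(r)$ is finite, every infinite word has exactly one prefix in it, and $\kappa r<r_u\le r$ for $u\in Z(r)$. In particular, $u\perp v$ for distinct $u,v\in Z(r)$, and $E=\bigcup_{u\in Z(r)}E_u$.

The \emph{topological pressure} is
\[
 P(s)=\lim_{n\to\infty}\frac1n\log\sum_{u\in I^n}r_u^s\qquad(s\ge0).
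\]
The limit exists by \eqref{eq:mult} and subadditivity. Since $P(0)=\log\#I>0$ and $h\log\kappa\le P(s+h)-P(s)\le h\log\gamma$ for $h>0$, the pressure has a unique zero, which is positive. We denote it by $t$.

\begin{lemma}\label{lem:weights}
There are numbers $p_u$, $u\in I^*$, such that
\begin{equation}\label{eq:weights}
 p_u=\sum_{i\in I}p_{ui}\qquad\text{and}\qquad D^{-2t}r_u^t\le p_u\le D^{2t}r_u^t.
\end{equation}
\end{lemma}

\begin{proof}
Put $S_n=\sum_{u\in I^n}r_u^t$. By \eqref{eq:mult}, $(D^{-t}S_n)^k\le S_{kn}\le(D^tS_n)^k$. As $P(t)=0$, taking $k$th roots and letting $k\to\infty$ gives $D^{-t}\le S_n\le D^t$. So for $n>|u|$ the numbers
\[
 p_u^{(n)}=\sum_{|v|=n-|u|}r_{uv}^t
\]
satisfy both relations in \eqref{eq:weights}, where $p_u^{(n)}=r_u^t$ for $n=|u|$. Pass to a diagonal subsequence along which they converge for every $u$.
\end{proof}

Suppose that $Q\subset I^*$ is finite and contains a prefix of every infinite word. Expanding to words of a common length, we get
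\begin{equation}\label{eq:cut}
 p_a\le\sum_{v\in Q}p_{av}\quad(a\in I^*),\qquad\text{with equality if }Q=Z(r).
\end{equation}

\section{Separation conditions and Hausdorff measure}\label{sec:sep}

The IFS satisfies the \emph{ball condition} if there is $0<\delta<1$ with the following property. Each $x\in E$ has a radius $0<R_x\le1$ such that, whenever $0<r<R_x$, there are points $x_u\in M$, $u\in Z(x,r)$, for which $\dist(x_u,E_u)<r$ and the balls $B(x_u,\delta r)$ are pairwise disjoint. In \cite{RV} the sets $E_u$ are also required to form a weakly controlled Moran construction. That is automatic here, because they are nested and satisfy \eqref{eq:mult} and \eqref{eq:step}.

\begin{proposition}\label{prop:positive}
If $M$ is doubling and the ball condition holds, then $\HH^t(E)>0$.
\end{proposition}

\begin{proof}
For $x\in E$ and $0<r<R_x$, the points $x_u$ lie in $B(x,3r)$ and are at least $\delta r$ apart. Doubling therefore gives a constant $K$, independent of $x$ and $r$, such that $\#Z(x,r)\le K$.

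Suppose that $\HH^t(E)=0$, and let $\eta>0$. Each set $\{x\in E:R_x>1/k\}$ is $\HH^t$-null. It can thus be covered by balls centred in it, with radii less than $1/k$ whose $t$th powers sum to less than $2^{-k}\eta$. By compactness, finitely many of all these balls cover $E$. Call them $B(x_j,\rho_j)$; then $\rho_j<R_{x_j}$ and $\sum_j\rho_j^t<\eta$.

Given an infinite word, the sets $E_u$ indexed by its prefixes have a common point, and this point lies in some $B(x_j,\rho_j)$. So the word has a prefix in $Z(x_j,\rho_j)$. By \eqref{eq:cut} and \eqref{eq:weights},
\[
 0<p_\varnothing\le\sum_j\sum_{u\in Z(x_j,\rho_j)}p_u\le D^{2t}K\eta,
\]
which is false for small $\eta$.
\end{proof}

We turn to the converse, for which $M$ need not be doubling. If many pieces lie close together, it is cheaper to cover them by one set than separately. The same saving is available inside every $E_a$, and the next lemma measures its effect on the content.

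\begin{lemma}\label{lem:count}
Let $0<r<1$, let $V\subset Z(r)$ be nonempty, and put $F=\bigcup_{v\in V}E_v$. Then
\[
 \#V\cdot\HH^t_\infty(E)\le\Big(\frac{D^{10}\diam(F)}{\kappa r}\Big)^t.
\]
\end{lemma}

\begin{proof}
Define
\[
 \theta=\sup_{a\in I^*}\frac{\HH^t_\infty(E_a)}{p_a}.
\]
By \eqref{eq:weights}, $\theta\le D^{2t}<\infty$. For any word $a$, the set $E_a$ is covered by $\varphi_a(F)$ together with the sets $E_{av}$, $v\in Z(r)\setminus V$. Hence, by \eqref{eq:dist} and the equality in \eqref{eq:cut},
\[
 \HH^t_\infty(E_a)\le\big(Dr_a\diam(F)\big)^t+\theta\Big(p_a-\sum_{v\in V}p_{av}\Big).
\]
Here $r_a^t\le D^{2t}p_a$, and $p_{av}\ge D^{-3t}r_a^tr_v^t\ge D^{-5t}(\kappa r)^tp_a$ for $v\in V$. Dividing by $p_a$ and taking the supremum over $a$, we obtain
\[
 \theta\le D^{3t}\diam(F)^t+\theta-\theta D^{-5t}(\kappa r)^t\,\#V.
\]
Cancel $\theta$ and use $\HH^t_\infty(E)\le\theta p_\varnothing\le D^{2t}\theta$.
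\end{proof}

\begin{proposition}\label{prop:orbit}
If $\HH^t(E)>0$, then there are $x\in E$ and $\eps>0$ such that
\begin{equation}\label{eq:orbit}
 d(\varphi_u(x),\varphi_v(x))\ge\eps(r_u+r_v)\qquad\text{whenever }u\perp v.
\end{equation}
\end{proposition}

\begin{proof}
Fix $z\in E$. Call a nonempty word $b$ \emph{crowded} if there are a letter $j$, other than the first letter of $b$, and a point $y\in E_j$ with $d(\varphi_b(z),y)\le r_b$. Let $N(u)$ be the number of crowded suffixes of $u$, where $u$ counts as a suffix of itself.

We first show that $N$ is bounded. Take $u$ with $N(u)>0$ and put $r=r_u/2$. Suppose that $u=ab$ with $b$ crowded, and let $j$ and $y$ be as in the definition. By \eqref{eq:dist} and \eqref{eq:mult},
\[
 d(\varphi_u(z),\varphi_a(y))\le Dr_ar_b\le D^2r_u=2D^2r.
\]
The point $\varphi_a(y)$ belongs to $E_{aj}$, and $r<r_a$. Following it through successively smaller pieces, we find $v\in Z(r)$ that begins with $aj$ and satisfies $\varphi_a(y)\in E_v$. The longest common prefix of $u$ and $v$ is $a$, so different crowded suffixes give different words $v$. We thus have $N(u)$ words of $Z(r)$ whose pieces lie within distance $3D^2r$ of $\varphi_u(z)$. Lemma \ref{lem:count} yields
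\[
 N(u)\le\frac{(6D^{12}/\kappa)^t}{\HH^t_\infty(E)}<\infty.
\]

Now choose a word $w$ that maximizes $N$, and let $x=\varphi_w(z)$. If $a$ is nonempty, then $aw$ is not crowded, since otherwise $N(aw)>N(w)$. Given $u\perp v$, write $u=ca$ and $v=cb$, where $a$ and $b$ have different first letters. Then $\varphi_a(x)=\varphi_{aw}(z)$, while $\varphi_b(x)\in E_j$ for the first letter $j$ of $b$. Hence $d(\varphi_a(x),\varphi_b(x))>r_{aw}$, and
\[
 d(\varphi_u(x),\varphi_v(x))\ge D^{-1}r_cr_{aw}\ge D^{-2}r_{uw}\ge D^{-3}r_wr_u.
\]
The same bound holds with $r_v$ in place of $r_u$. This proves \eqref{eq:orbit} with $\eps=r_w/(2D^3)$.
\end{proof}

\section{Properly semiconformal iterated function systems}\label{sec:proper}

As in \cite{RV}, a nonempty open set $U\subset M$ is called \emph{feasible} if $\varphi_u(U)\cap\varphi_v(U)=\emptyset$ whenever $u\perp v$. The \emph{open set condition} asks for a feasible set, and the \emph{strong open set condition} for a feasible set that meets $E$.

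The images of a feasible set may be too thin to contain balls of a useful size. The following assumption from \cite{RV} excludes this. A semiconformal IFS is \emph{properly semiconformal} if there is a dense open set $W\ne M$ meeting $E$ such that each $x\in W$ has a constant $\lambda_x\ge1$ with
\begin{equation}\label{eq:proper}
 \dist\big(\varphi_u(x),\varphi_u(M\setminus W)\big)\le\lambda_x\dist\big(\varphi_u(x),M\setminus\varphi_u(W)\big)
\end{equation}
for all nonempty words $u$.

\begin{proposition}\label{prop:proper}
For a properly semiconformal IFS, the open set condition implies the ball condition.
\end{proposition}

\begin{proof}
Let $U$ be feasible. Since $W$ is open and dense, $U\cap W$ contains a ball $B(x,\rho)$. Put $\eta=\rho/(D\lambda_x)$. We claim that
\begin{equation}\label{eq:inner}
 B(\varphi_u(x),\eta r_u)\subset\varphi_u(U)\qquad(u\ne\varnothing).
\end{equation}
By \eqref{eq:dist}, the left side of \eqref{eq:proper} is at least $D^{-1}r_u\rho$. So every point of the ball in \eqref{eq:inner} has the form $\varphi_u(y)$ with $y\in W$. Then \eqref{eq:dist} gives $d(x,y)<D\eta\le\rho$, and $y\in U$ as claimed.

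The maps are contractions and preserve $E$, so there is a word $w$ with $\dist(\varphi_w(x),E)<1/D$. For $0<r<1$ and $u\in Z(r)$ set $x_u=\varphi_{uw}(x)$. Then $\dist(x_u,E_u)<r_u\le r$. For distinct $u,v\in Z(r)$ we have $uw\perp vw$, so the balls $B(x_u,\eta r_{uw})$ are pairwise disjoint by \eqref{eq:inner}. Since $r_{uw}\ge D^{-1}\kappa r_wr$, the ball condition holds with $\delta=\min\{1/2,\eta\kappa r_w/D\}$.
\end{proof}

\begin{theorem}[Rajala and Vilppolainen]\label{thm:main}
Let $E$ be the invariant set of a properly semiconformal IFS on a complete doubling metric space, and let $P(t)=0$. Then the following are equivalent:
\begin{enumerate}
 \item the ball condition holds;
 \item $\HH^t(E)>0$;
 \item the open set condition holds;
 \item the strong open set condition holds.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{prop:positive} shows that (1) implies (2). Assume (2), take $x\in E$ and $\eps$ from Proposition \ref{prop:orbit}, and let $U=B(x,\eps/D)$. By \eqref{eq:dist}, $\varphi_u(U)\subset B(\varphi_u(x),\eps r_u)$, so $U$ is feasible by \eqref{eq:orbit}. As $x\in U\cap E$, we have (4). Trivially (4) implies (3), and (3) implies (1) by Proposition \ref{prop:proper}.
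\end{proof}

\begin{remarks}
(i) Doubling was used only in Proposition \ref{prop:positive}, and properness only in Proposition \ref{prop:proper}. Thus (2) implies (4) for every semiconformal IFS on a complete metric space. In that generality (2) also implies (1): by \eqref{eq:orbit}, the balls $B(\varphi_u(x),\eps\kappa r)$, $u\in Z(r)$, are disjoint, and their centres lie in the sets $E_u$. Properness cannot be dropped from the theorem, see \cite[Example 4.5]{RV}.

(ii) The classical open set condition asks for a nonempty open set $O$ whose images $\varphi_i(O)$, $i\in I$, are disjoint subsets of $O$. By injectivity such a set is feasible. Conversely, \eqref{eq:orbit} produces such a set meeting $E$, even if the maps are not open. Put
\[
 f_u(y)=\sup_{a\in I^*}\frac{d(\varphi_a(y),\varphi_{au}(x))}{r_{au}},\qquad O=\bigcup_{u\in I^*}\{y:f_u(y)<\eps\}.
\]
Each $f_u$ vanishes at $\varphi_u(x)$ and is $D^2/r_u$-Lipschitz, so $O$ is open and contains $x$. The inequality $f_{iu}\circ\varphi_i\le f_u$ shows that $\varphi_i(O)\subset O$. Taking $a=i$ shows that $\varphi_i(O)\subset\bigcup_uB(\varphi_{iu}(x),\eps r_{iu})$, and these unions are disjoint for different $i$ by \eqref{eq:orbit}. Hence Theorem \ref{thm:main} also holds with the classical versions of (3) and (4).
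\end{remarks}

\end{document}
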